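\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gB}{\mathfrak{B}}
\newcommand{\On}{\mathrm{On}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Int}{\operatorname{int}}

\title{Short proofs on splitting infinite-fold closed covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
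Suppose that every real number belongs to uncountably many members of a family of closed sets. Must the family contain two disjoint covers of $\R$? Elekes, M\'atrai and Soukup proved that ZFC does not decide this question. Martin's Axiom with the negation of CH gives a counterexample made of translates of a single compact set, while in the Cohen model one can split into as many covers as the multiplicity allows.

We give short, self-contained proofs of both statements at their full strength. The positive one is reduced to a choice of distinct representatives, and the negative one uses an explicit compact set. We also give a short proof of the splitting theorem of the same authors for polyhedra, balls and affine varieties.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{MSC codes: Primary 03E05; Secondary 03E35, 03E50, 05C15, 52B11}
\footnotetext{Key Words: splitting of covers, coloring, closed set, Cohen model, Martin's Axiom}}

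\section{Introduction}

Let $\kappa$ be an infinite cardinal, and suppose that a family of closed sets covers each point of a space at least $\kappa$ times. Can it be partitioned into $\kappa$ covers, or at least into two?

For finite multiplicities, questions of this kind belong to discrete geometry, and the answer depends on the shape of the covering sets; see e.g.\ J.~Pach and D.~P\'alv\"olgyi \cite{PP}, and I.~Kov\'acs and G.~T\'oth \cite{KT}. Infinite multiplicities were studied systematically by M.~Elekes, T.~M\'atrai and L.~Soukup \cite{EMS}. Our subject is their central result, the independence theorem for closed covers \cite[Theorems 6.1 and 6.5]{EMS}. Its negative half says that under $MA_\kappa(\sigma\text{-centered})$ some $\kappa$-fold cover of $\R$ by translates of a compact set does not split in two. Its positive half concerns Cohen extensions of a model of GCH and suitable square principles. There, every closed cover of a second countable space has a coloring under which each point of uncountable multiplicity $\lambda$ receives all colors below $\lambda$.

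The original proof of the negative half uses Mycielski's theorem on independent perfect sets, a Hamel basis and a modified form of Solovay's lemma. We use the ordinary Solovay lemma and a union of three Cantor sets given by decimal digits. From \cite{EMS} we keep the use of almost disjoint families and of sets supported on disjoint digit places, and the idea of completing the cover with translates that avoid the critical points.

The original proof of the positive half has two parts. It first quotes the theorem of S.~Fuchino and L.~Soukup \cite{FS} that $\Pow(\omega)$ has the weak Freese--Nation property in the extension, which rests on matrices of elementary submodels. (For a later approach to this property, by trees of submodels, see D.~T.~Soukup and L.~Soukup \cite{SS}.) It then builds the coloring by induction on cardinality, cutting the cover along a chain of submodels and recoloring the pieces. Our main observation is that the second part can be replaced by Lemma \ref{l:color}, which handles all cardinalities at once in a few lines. That lemma also allows each index to lie in $\omega_1$ many sets, so we need less than the weak Freese--Nation property. What we do need is proved directly, and no elementary submodels occur.

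Section \ref{s:term} contains the definitions and the coloring lemma. The independence theorem is proved in Section \ref{s:closed}. Section \ref{s:poly}, which can be read separately, proves its ZFC companion \cite[Theorem 7.4]{EMS} by a greedy coloring. We end with a problem. The results of \cite{EMS} on graphs, intervals and rectangles are not treated here.

\section{Terminology}\label{s:term}

Our notation follows \cite{Ku}. The class of ordinals is $\On$, the order type of a set $A$ of ordinals is $\tp(A)$, and $f[A]$ is the image of $A$ under $f$. Finite sets count as countable.

\begin{definition}
Let $(H_i)_{i\in I}$ be a family of subsets of $X$, possibly with repetitions. For $x\in X$ put $I(x)=\{i\in I\colon x\in H_i\}$. The family is a \emph{$\kappa$-fold cover} if $|I(x)|\ge\kappa$ for all $x\in X$, and it is \emph{simple} if there are no repetitions. A map $c\colon I\to\On$ is an \emph{$[\omega_1,\infty)$-good coloring} if $\xi\in c[I(x)]$ whenever $I(x)$ is uncountable and $\xi<|I(x)|$.
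\end{definition}

For uncountable $\kappa$, such a coloring of a $\kappa$-fold cover yields $\kappa$ disjoint subcovers. The next lemma is our source of good colorings. The component argument in its proof is standard (cf.\ \cite[Theorem 3.1]{EMS}); the point is to apply it to blocks of one fixed size.

\begin{lemma}\label{l:color}
Let $\cS\subseteq\Pow(I)$, and suppose that each $i\in I$ lies in at most $\omega_1$ members of $\cS$. Then there is $c\colon I\to\On$ such that $\xi\in c[S]$ for every uncountable $S\in\cS$ and every $\xi<|S|$.
\end{lemma}

\begin{proof}
Partition each uncountable $S\in\cS$ into blocks $S^\xi$ $(\xi<|S|)$ of size $\omega_1$. Join two pairs $(S,\xi)$ and $(T,\eta)$ if $S^\xi\cap T^\eta\ne\emptyset$. All degrees in this graph are at most $\omega_1$, so all components have size at most $\omega_1$. List each component in type at most $\omega_1$, and pick from its blocks, one after the other, a point not picked before. Blocks from different components are disjoint, so all the chosen points are distinct. Give color $\xi$ to the point chosen for $(S,\xi)$, and color $0$ to the remaining points.
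\end{proof}

\section{Closed sets}\label{s:closed}

Theorems \ref{t:MA} and \ref{t:Cohen} below are the two halves of the independence theorem. The hypothesis of the first is consistent for $\kappa=\omega_1$, and that of the second holds if $V=L$.

\subsection{Martin's Axiom}

\begin{theorem}[{\cite[Theorem 6.1]{EMS}}]\label{t:MA}
Assume $MA_\kappa(\sigma\text{-centered})$, where $\omega\le\kappa<2^\omega$. Then each of the spaces $\R$, $2^\omega$ and $\omega^\omega$ has a simple $\kappa$-fold closed cover without two disjoint subcovers. The cover of $\R$ can be formed by translates of one compact set.
\end{theorem}

For $\kappa=\omega$ the hypothesis is a theorem of ZFC. We first find an example among the sets $\{b\subseteq\omega\colon a\subseteq b\}$, and then represent inclusion by translation.

\begin{lemma}\label{l:ad}
Under the hypothesis of Theorem \ref{t:MA} there is $\cA\subseteq\Pow(\omega)$ with the following property: for every $c\colon\cA\to2$ there is $b\subseteq\omega$ such that $\cA\cap\Pow(b)$ is monochromatic and has size $\kappa$.
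\end{lemma}

\begin{proof}
Partition $\omega$ into infinite sets $N_n$ $(n<\omega)$. Let $\cA_n$ be an almost disjoint family of $\kappa$ infinite subsets of $N_n$, and put $\cA=\bigcup_n\cA_n$. Given $c$, there is a color class $\cE$ for which $M=\{n\colon|\cE\cap\cA_n|=\kappa\}$ is infinite.

By Solovay's lemma there is $u\subseteq\omega$ such that, for $a\in\cA$, the set $a\cap u$ is finite if and only if $a\in\cE$. We recall the proof. Order the pairs $(s,\cF)\in[\omega]^{<\omega}\times[\cE]^{<\omega}$ by letting an extension enlarge both coordinates without adding points of $\bigcup\cF$ to $s$. This poset is $\sigma$-centered. The requirements $a\in\cF$ $(a\in\cE)$ and $|a\cap s|\ge m$ $(a\in\cA\setminus\cE,\ m<\omega)$ define $\kappa$ dense sets. Let $u$ be the union of the first coordinates in a filter meeting them all.

For $n\in M$ the families $\cA_{n,m}=\{a\in\cA_n\colon a\cap u\subseteq m\}$ increase with $m<\omega$, and their union has size $\kappa$. So we can choose $m_n$ with $\sup_{n\in M}|\cA_{n,m_n}|=\kappa$. Indeed, if $\cf(\kappa)>\omega$ we can make every term equal to $\kappa$, and otherwise we can make the terms dominate a sequence cofinal in $\kappa$. Put
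\[
b=(\omega\setminus u)\cup\bigcup_{n\in M}(N_n\cap m_n).
\]
Then $\cA_{n,m_n}\subseteq\Pow(b)$ for $n\in M$. Every $a\in\cA\cap\Pow(b)$ is contained in a single $N_n$, so $a\cap u$ is finite and $a\in\cE$.
\end{proof}

For $a\subseteq\omega$ let $\varphi(a)=\sum_{n\in a}10^{-2n-1}$. Define the compact sets
\[
F=\varphi[\Pow(\omega)],\qquad W=F/10,\qquad K=(W-5)\cup F\cup(5-W).
\]

\begin{lemma}\label{l:K}
\begin{enumerate}[(i)]
\item $\varphi(b)\in K+\varphi(a)$ if and only if $a\subseteq b$.
\item Every $x\in\R$ lies in $2^\omega$ translates of $K$ which miss $F\setminus\{x\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A sum $\sum_{k\ge1}d_k10^{-k}$ with integers $|d_k|\le2$ vanishes only if every $d_k$ does. Hence $\varphi(b)=\varphi(a)+\varphi(e)$ exactly when $b$ is the disjoint union of $a$ and $e$. As $F,W\subseteq[0,1]$, this gives (i). Since $F$ uses the odd decimal places and $W$ the even ones, we also get
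\begin{equation}\label{e:digits}
y-y'=w\pm w'\ \Longrightarrow\ y=y'\qquad(y,y'\in F,\ w,w'\in W).
\end{equation}

For $w\in W$, both $K^+_w=K+x+5-w$ and $K^-_w=K+x-5+w$ contain $x$, and
\begin{align*}
K^+_w\cap F&=(x-w+W)\cap F\quad\text{if }x\ge0,\\
K^-_w\cap F&=(x+w-W)\cap F\quad\text{if }x\le1.
\end{align*}
If $x\in F$, then $K^+_w\cap F=\{x\}$ for all $w\in W$ by \eqref{e:digits}, and we are done.

Let $x\notin F$. Then either $x\ge0$ and $x+W$ misses $F$, or $x\le1$ and $x-W$ misses $F$. This is clear for $x\notin[0,1]$. For $x\in[0,1]$, if $x+w$ and $x-w'$ were both in $F$, then \eqref{e:digits} would give $w=w'=0$ and so $x\in F$. Disjoint compact sets have positive distance, so for all small enough $w\in W$ the set $K^+_w$ (in the first case) or $K^-_w$ (in the second) misses $F$. Every neighborhood of $0$ contains $2^\omega$ points of $W$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:MA}]
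Let $X$ be the space in question. If $X=\R$, put $\psi=\varphi$ and $H_a=K+\varphi(a)$. Otherwise let $\psi(b)$ be the characteristic sequence of $b$ preceded by a $0$, and put $H_a=\{\psi(b)\colon a\subseteq b\subseteq\omega\}$. In each case the sets $H_a$ are compact, and $\psi(b)\in H_a$ if and only if $a\subseteq b$. In particular they are pairwise distinct.

Take $\cA$ from Lemma \ref{l:ad} and let $Y=\{\psi(b)\colon|\cA\cap\Pow(b)|=\kappa\}$. The sets $H_a$ $(a\in\cA)$ cover every point of $Y$ exactly $\kappa$ times. Form $\cH$ by adding to them all translates of $K$ that miss $Y$ if $X=\R$, and all two-point sets that miss $Y$ otherwise. Each point outside $Y$ is then covered $2^\omega$ times; in $\R$ this is Lemma \ref{l:K}(ii). So $\cH$ is a simple $\kappa$-fold cover.

A partition of $\cH$ into two parts induces a $2$-coloring of $\cA$. For the set $b$ given by Lemma \ref{l:ad}, the point $\psi(b)$ lies in $Y$ and is covered by only one of the parts.
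\end{proof}

\subsection{The Cohen real model}

Recall that $\square_\theta$ provides closed unbounded sets $C_\alpha\subseteq\alpha$, for limit $\alpha<\theta^+$, such that $\tp(C_\alpha)\le\theta$, and $C_\gamma=C_\alpha\cap\gamma$ whenever $\gamma<\alpha$ is a limit point of $C_\alpha$.

\begin{theorem}[{\cite[Theorem 6.5]{EMS}}]\label{t:Cohen}
Let $\kappa$ be a cardinal. Assume that $V$ satisfies GCH, and $\square_\theta$ for all uncountable cardinals $\theta\le\kappa$ of cofinality $\omega$. After adding $\kappa$ Cohen reals to $V$, every closed cover of a space with a countable base has an $[\omega_1,\infty)$-good coloring.
\end{theorem}

We shall find a family $\cS$ as in Lemma \ref{l:color} such that every $I(x)$ is a countable union of members of $\cS$. This takes one lemma about countable sets in $V$ and one about Cohen forcing.

Call $h\colon[Z]^{\le\omega}\to\Pow(Z)$ a \emph{hull on $Z$} if, for every countable $A\subseteq Z$, we have $A\subseteq h(A)$ and $h$ takes only countably many values on the subsets of $A$. The following lemma is a variant of the existence of cofinal Kurepa families, for which see S.~Todorcevic \cite[Section 7.6]{To}. The sets $D^n_\alpha$ in the proof are a simple form of a Jensen matrix \cite{FM,FS}.

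\begin{lemma}\label{l:hull}
In $V$, every set $Z$ of size at most $\max(\kappa,\omega)$ has a hull whose values are countable sets.
\end{lemma}

\begin{proof}
We use induction on $\theta=|Z|$, and assume $Z=\theta$. For countable $\theta$ take $h(A)=\theta$. For uncountable $\theta$ it suffices to find a hull $g$ whose values have size less than $\theta$. Indeed, each value $D$ of $g$ then has a hull $h_D$ with countable values, and we put $h(A)=h_{g(A)}(A)$. The values of $h$ on $\Pow(A)$ lie in the countable set $\bigcup\{h_D[\Pow(A\cap D)]\colon D\in g[\Pow(A)]\}$.

If $\cf(\theta)>\omega$, let $g(A)=(\sup A)+1$. This is a hull because a countable set of ordinals has countably many initial segments.

If $\cf(\theta)=\omega$, fix a $\square_\theta$-sequence and infinite cardinals $\theta_0<\theta_1<\cdots$ with supremum $\theta$. By GCH we can write $[\theta]^{\le\omega}=\{A_\alpha\colon\alpha<\theta^+\}$. For $n<\omega$ and $\alpha<\theta^+$ put $D^n_0=\emptyset$, $D^n_{\alpha+1}=D^n_\alpha\cup A_\alpha$, and
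\[
D^n_\alpha=\bigcup\{D^n_\beta\colon\beta\in C_\alpha,\ \tp(C_\alpha\cap\beta)<\theta_n\}\qquad(\alpha\text{ limit}).
\]
By induction on $\alpha$ we have $|D^n_\alpha|\le\theta_n$, $D^n_\alpha\subseteq D^{n+1}_\alpha$, and for each $\beta<\alpha$, $D^n_\beta\subseteq D^n_\alpha$ for all large $n$. (For the last claim at a limit $\alpha$, pass through some $\gamma\in C_\alpha$ above $\beta$, and use $\tp(C_\alpha\cap\gamma)<\theta$.)

For countable $A\subseteq\theta$ let $\rho(A)$ be the least $\alpha$ such that $A\subseteq D^n_\alpha$ for some $n$; all larger $\alpha<\theta^+$ then have this property too. Let $g(A)$ be one of the sets $D^n_{\rho(A)}$ containing $A$. Note that $\rho(A)$ cannot have uncountable cofinality. For if $\cf(\alpha)>\omega$ and $A\subseteq D^n_\alpha$, then countably many terms of the union defining $D^n_\alpha$ cover $A$, so $A\subseteq D^n_\gamma$ for a large enough limit point $\gamma<\alpha$ of $C_\alpha$.

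It remains to see that $\rho$ takes countably many values on $\Pow(A)$. If not, let $\alpha<\theta^+$ be the supremum of the first $\omega_1$ of them. Since $\cf(\alpha)=\omega_1$, the ordinals $\rho(A\cap D^n_\alpha)$ $(n<\omega)$ are less than $\alpha$, and so have a bound $\beta<\alpha$. Every $B\subseteq A$ with $\rho(B)<\alpha$ is contained in some $A\cap D^n_\alpha$, whence $\rho(B)\le\beta$. This contradicts the choice of $\alpha$.
\end{proof}

Put $Z=\kappa\times\omega$. For $A\subseteq Z$ in $V$, let $\C_A$ be the poset of finite partial functions from $A$ to $2$. Let $G$ be $\C_Z$-generic over $V$, and write $G_A=G\cap\C_A$. We use the following basic facts \cite{Ku}. Cardinals are preserved. Every $a\subseteq\omega$ in $V[G]$ has a \emph{support}, that is, a countable $A\subseteq Z$ in $V$ with $a\in V[G_A]$. For such $A$, CH in $V$ implies that $V[G_A]$ has only $\omega_1$ subsets of $\omega$. Finally, if $\dot a$ is a $\C_A$-name and $p\Vdash n\in\dot a$, then $p|_A\Vdash n\in\dot a$.

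From now on we work in $V[G]$. The next lemma is the familiar interpolation argument for Cohen reals; cf.\ \cite{FKS,FS}.

\begin{lemma}\label{l:inter}
Let $b\subseteq\omega$ have support $B$, and let $D\in V$ be a subset of $Z$. There is a countable family $\cE_D\subseteq\Pow(b)\cap V[G_D]$ such that every $a\subseteq b$ having a support $A$ with $A\cap B\subseteq D$ is contained in a member of $\cE_D$.
\end{lemma}

\begin{proof}
Fix a $\C_B$-name $\dot b$ for $b$, and let $\cE_D$ consist of the sets
\[
e_p=\{n<\omega\colon p\cup q\Vdash n\in\dot b\text{ for some }q\in G_D\}\qquad(p\in G_B).
\]
Clearly $e_p\subseteq b$ and $e_p\in V[G_D]$. Given $a$ and $A$, take a $\C_A$-name $\dot a$ for $a$ and a condition $r\in G$ forcing $\dot a\subseteq\dot b$. Put $p=r|_B$. If $n\in a$, then some $s\in G_A$ forces $n\in\dot a$. So $r\cup s$ forces $n\in\dot b$, and hence so does its restriction $p\cup s|_B$. As $A\cap B\subseteq D$, we have $s|_B\in G_D$. Thus $a\subseteq e_p$.
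\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Cohen}]
Take $h\in V$ from Lemma \ref{l:hull}, and let $\cD(A)$ be the countable family $h[\Pow(A)]$, computed in $V$. Let $(H_i)_{i\in I}$ be a closed cover of a space with base $\{U_n\colon n<\omega\}$. As in \cite{EMS}, code $H_i$ by $a_i=\{n\colon U_n\cap H_i=\emptyset\}$. Choose a support $A_i$ of $a_i$, and for $e\subseteq\omega$ put
\[
S_e=\{i\in I\colon a_i\subseteq e,\text{ and }e\in V[G_D]\text{ for some }D\in\cD(A_i)\}.
\]
Each $i$ lies in $S_e$ for at most $\omega_1$ sets $e$. So Lemma \ref{l:color} applies to $\{S_e\colon e\subseteq\omega\}$ and gives a coloring $c$. We show that it is $[\omega_1,\infty)$-good.

Fix a point $x$ and put $b=\{n\colon x\notin U_n\}$. Since $H_i$ is closed, $i\in I(x)$ if and only if $a_i\subseteq b$. Choose a support $B$ of $b$, and let $\cE$ be the union of the families $\cE_D$ $(D\in\cD(B))$ from Lemma \ref{l:inter}. Then $\cE$ is countable, and
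\[
I(x)=\bigcup_{e\in\cE}S_e .
\]
Indeed, $\supseteq$ holds because $\cE\subseteq\Pow(b)$. Conversely, let $i\in I(x)$. The set $D=h(A_i\cap B)$ contains $A_i\cap B$ and belongs to both $\cD(A_i)$ and $\cD(B)$. Hence $a_i\subseteq e$ for some $e\in\cE_D\subseteq\cE$, and $i\in S_e$.

Now suppose that $I(x)$ is uncountable and $\xi<|I(x)|$. Then $|I(x)|>\max(|\xi|,\omega)$, so $|S_e|>\max(|\xi|,\omega)$ for some $e\in\cE$. Therefore $\xi\in c[S_e]\subseteq c[I(x)]$.
\end{proof}

\begin{remark}
In \cite[Theorem 6.8]{EMS} the coloring is obtained from the weak Freese--Nation property alone. This also follows from Lemma \ref{l:color}. The property gives $f\colon\Pow(\omega)\to[\Pow(\omega)]^{\le\omega}$ such that whenever $a\subseteq b$, some $e\in f(a)\cap f(b)$ satisfies $a\subseteq e\subseteq b$. Put $S_e=\{i\colon a_i\subseteq e\in f(a_i)\}$. Each $i$ lies in countably many of these sets, and $\{i\colon a_i\subseteq b\}$ is the union of the $S_e$ with $e\in f(b)\cap\Pow(b)$. The last paragraph of the proof above now applies.
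\end{remark}

\section{Polyhedra}\label{s:poly}

The following theorem needs no assumptions beyond ZFC.

\begin{theorem}[{\cite[Theorem 7.4]{EMS}}]\label{t:poly}
Let $X$ be hereditarily Lindel\"of, and let $\gB\subseteq\Pow(X)$ be closed under finite intersections and well-founded under inclusion. Suppose that $H_i=\bigcup_{n<\omega}(B_{i,n}\cap U_{i,n})$ for $i\in I$, where $B_{i,n}\in\gB$ and $U_{i,n}$ is open. Then $(H_i)_{i\in I}$ has an $[\omega_1,\infty)$-good coloring.
\end{theorem}

With $\gB$ the family of real affine varieties, this includes covers of $\R^n$ by polyhedra and by balls. We color greedily, following a schedule that depends only on ordinal arithmetic. The schedule is in the spirit of the method of R.~O.~Davies \cite{Da}, which D.~Milovich \cite{Mi} organizes by normal forms of ordinals.

\begin{lemma}\label{l:schedule}
One can assign to each ordinal $\alpha$ a finite set $T(\alpha)\subseteq[\alpha]^{<\omega}\times\On$ so that the following holds. If $\cf(\delta)>\omega$, then there is $\gamma<\delta$ such that every pair $(s,\xi)$ with $s\subseteq[\gamma,\delta)$ finite and $\xi<\cf(\delta)$ belongs to $T(\alpha)$ for some $\alpha<\delta$.
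\end{lemma}

\begin{proof}
All arithmetic here is ordinal arithmetic. For each $\beta\ge1$ and each $\gamma$ of the form $\omega^{\beta+1}\cdot\zeta$, consider the pairs $(s,\xi)$ with $s\subseteq[\gamma,\gamma+\omega^\beta)$ finite and $\xi<\omega^\beta$. Index them by the ordinals in $[\gamma+\omega^\beta,\gamma+\omega^\beta\cdot2)$. Let $T(\alpha)$ consist of the pairs which receive index $\alpha$ for some $\beta$ and $\gamma$. In that case $\beta$ is an exponent in the Cantor normal form of $\alpha$, and $\gamma$ is the sum of the higher terms. So $T(\alpha)$ is finite.

Write $\delta=\gamma+\omega^\eta$ with $\gamma$ of the form $\omega^\eta\cdot\zeta$. As $\cf(\delta)>\omega$, the ordinal $\eta$ is a limit, and $\cf(\delta)\le\omega^\eta$. Given $(s,\xi)$, choose $1\le\beta<\eta$ with $s\subseteq[\gamma,\gamma+\omega^\beta)$ and $\xi<\omega^\beta$. Then $(s,\xi)$ has an index below $\gamma+\omega^\beta\cdot2<\delta$.
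\end{proof}

\begin{proof}[Proof of Theorem \ref{t:poly}]
For $B\in\gB$ let $\Int_BH_i$ be the interior of $H_i\cap B$ in the subspace $B$. To \emph{serve} a pair $(B,\xi)$ means the following: if $J$ is the set of indices not yet colored, give color $\xi$ to a countable $J'\subseteq J$ with
\[
\bigcup_{i\in J'}\Int_BH_i=\bigcup_{i\in J}\Int_BH_i .
\]
Such a $J'$ exists since $X$ is hereditarily Lindel\"of.

At stage $\alpha$ we color a countable set $I_\alpha\subseteq I$. For a finite set $s$ of earlier stages, let $\gB_s$ be the countable family of finite intersections of the sets $B_{i,n}$ with $i\in\bigcup_{\beta\in s}I_\beta$ and $n<\omega$. First give color $0$ to one uncolored index. Then serve, one after the other, the countably many pairs $(B,\xi)$ with $B\in\gB_s$ and $(s,\xi)\in T(\alpha)$. Continue until all of $I$ is colored.

Let $I(x)$ be uncountable and $\xi<|I(x)|$. Put $\mu=\max(|\xi|,\omega)^+$, so that $\mu\le|I(x)|$. There are stages $\alpha_\nu$ $(\nu<\mu)$, strictly increasing, and indices $i_\nu\in I_{\alpha_\nu}\cap I(x)$. Their supremum $\delta=\sup_\nu\alpha_\nu$ has cofinality $\mu$. Take $\gamma$ from Lemma \ref{l:schedule}; dropping an initial segment, we may assume $\alpha_0\ge\gamma$. Choose $n_\nu$ with $x\in B_{i_\nu,n_\nu}\cap U_{i_\nu,n_\nu}$, and let $B$ be minimal among the finite intersections of the sets $B_{i_\nu,n_\nu}$. Then $x\in B\subseteq B_{i_\nu,n_\nu}$, and so $x\in\Int_BH_{i_\nu}$, for every $\nu$.

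Now $B\in\gB_s$ for some finite $s\subseteq[\gamma,\delta)$, so $(B,\xi)$ is served at a stage $\alpha<\delta$. At that time any $i_\nu$ with $\alpha_\nu>\alpha$ is still uncolored. Hence some member of $I(x)$ receives color $\xi$.
\end{proof}

\section{Open problems}

The square principles enter our proof of Theorem \ref{t:Cohen} only through the case $\cf(\theta)=\omega$ of Lemma \ref{l:hull}. We do not know whether they are needed for the conclusion.

\begin{problem}
Add $\aleph_\omega$ Cohen reals to an arbitrary model of GCH. Does every closed cover of $\R$ in the extension have an $[\omega_1,\infty)$-good coloring?
\end{problem}

\end{document}
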